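\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\q}{\mathbf{q}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Explicit UQR mappings on lens spaces]{Explicit uniformly quasiregular
mappings\\ on sub-Riemannian lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F\"assler, Lukyanenko and Peltonen proved that each sub-Riemannian lens space
carries a branched uniformly quasiregular (UQR) mapping whose Julia set is a
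Cantor set. Their mapping is produced by cutting off contact flows and gluing
them into a multi-twist map. We give a short proof in which the mapping is
written down directly: apply one area-preserving planar map to every complex
coordinate, normalize, and compose with an automorphism of the ball. A Taylor
expansion in the plane gives the distortion bound at all points, branch points
included.

We also shorten the proof of their second main result, that a UQR mapping
preserves a bounded measurable conformal structure. The structure is given by
an upper limit followed by an integral.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M$ be a connected equiregular sub-Riemannian manifold, with horizontal
bundle $HM$ and Carnot--Carath\'eodory distance $d$. The infinitesimal
distortion of a mapping $f:M\to M$ at a point $x$ is measured by
\[
H(x,f)=\limsup_{r\to0}
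\frac{\sup_{d(x,y)\le r}d(f(x),f(y))}{\inf_{d(x,y)=r}d(f(x),f(y))}.
\]
The \emph{branch set} $B_f$ consists of the points at which $f$ is not a local
homeomorphism. Null sets are understood with respect to Lebesgue measure in
charts. We use the metric notion of quasiregularity from \cite{FLP}; see
\cite{GL} for its equivalence with the analytic and geometric notions.

\begin{defi}\label{d:qr}
A non-constant mapping $f:M\to M$ is \emph{$K$-quasiregular} if
\begin{enumerate}
\item it is a \emph{branched cover}, meaning that it is continuous, open,
discrete and sense-preserving;
\item $H(\cdot,f)$ is locally bounded, and is at most $K$ almost everywhere;
\item $B_f$ and $f(B_f)$ are null sets.
\end{enumerate}
A non-injective $f$ is \emph{uniformly quasiregular} (UQR) if one $K$ works
for all the iterates $f^m$. Its \emph{Julia set} $J(f)$ is the set of points
having no neighborhood on which $\{f^m\}$ is a normal family.
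\end{defi}

Our purpose is to give a simple proof of the following theorem of F\"assler,
Lukyanenko and Peltonen \cite{FLP}.

\begin{thm}\label{t:exist}
Let $L$ be a lens space, or the sphere, of dimension $2n+1\ge3$, with the
standard sub-Riemannian structure. There is a UQR mapping $g:L\to L$ such that
$B_g\ne\emptyset$ and $J(g)$ is a Cantor set. Moreover, $H(x,g^m)$ is bounded
independently of $m\ge1$ and $x\in L$.
\end{thm}

Like the proof in \cite{FLP}, ours rests on the conformal trap of Iwaniec and
Martin \cite{IM,Ma}, which Peltonen \cite{Pe} carried over to Riemannian
quotients of spheres. A trap requires a branched cover that is conformal on
certain open sets, and the difficulty is to find one that respects the contact
structure. Balogh, F\"assler and Peltonen \cite{BFP} used quasiconformal flows
for this on the compactified Heisenberg group. The argument of \cite{FLP}, the
only earlier proof of Theorem~\ref{t:exist} that we know, also uses flows. It
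first shows that the multi-twist map
$(r_je^{i\theta_j})_j\mapsto(r_je^{ia\theta_j})_j$ is quasiregular, through a
study of horizontal curves meeting the branch set and a theorem on mappings of
bounded length distortion. It then embeds this map locally in contact flows,
cuts off their potentials by means of Libermann's theorem, and glues in the
resulting time-one maps.

We replace all of these steps by the formula
\begin{equation}\label{e:formula}
\phi(re^{i\theta})=\frac{r\,e^{ih(\theta)}}{\sqrt{h'(\theta)}},\qquad
F(z)=\frac{(\phi(z_1),\dots,\phi(z_{n+1}))}
{|(\phi(z_1),\dots,\phi(z_{n+1}))|}.
\end{equation}
The choice $h(\theta)=a\theta$ gives the multi-twist map. But the factor
$1/\sqrt{h'}$ makes $F$ a contact mapping for \emph{every} smooth $h$ that
covers the circle with $h'>0$. We may therefore take $h(\theta)=\theta$ near
$0$, and then $F$ is the identity on an open set from the outset. The only
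results from sub-Riemannian geometry and complex analysis that we quote for
Theorem~\ref{t:exist} are the ball--box estimate and the formula for the
automorphisms of the ball.

The ingredients of \eqref{e:formula} are classical. The map $\phi$ is the
cotangent lift of $h$ in the coordinates $(\theta,r^2/2)$, and it is well known
that homogeneous symplectic maps induce contact maps. A radial correction of
this kind, with constant $h'$, occurs in the winding map of the Heisenberg
group \cite{HH}. Making a winding map rigid on a sector is, as far as we
recall, already the device behind the first Euclidean example in \cite{IM}.

The second main result of \cite{FLP} concerns measurable inner products
$\langle\cdot,\cdot\rangle'$ on $HM$, or rather their classes up to rescaling,
called \emph{conformal structures}. Such a structure is \emph{bounded} if it
has a representative that is uniformly comparable to the given inner product
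almost everywhere. It is \emph{invariant} under $f$ if, for almost every $x$,
the Margulis--Mostow derivative $f_*:H_xM\to H_{f(x)}M$ is a similarity for
$\langle\cdot,\cdot\rangle'$.

\begin{thm}\label{t:inv}
A non-constant UQR mapping of an equiregular sub-Riemannian manifold has a
bounded invariant measurable conformal structure.
\end{thm}

This extends results in \cite{Tu,IM,Ch,BFP}. The proof in \cite{FLP} follows
Tukia \cite{Tu} in taking circumcenters in the symmetric space
$SL(k,\R)/SO(k)$. We take instead the upper limit of the normalized pull-backs
of the horizontal norm, a familiar way to obtain an invariant norm, and then
apply the Binet--Legendre construction \cite{MT}. As in \cite{FLP}, the
differentiability theorem of \cite{MM} is quoted.

In \S\ref{s:qr} we record a convenient bound for $H$. We study $F$ in
\S\ref{s:twist} and prove Theorem~\ref{t:exist} in \S\ref{s:uqr}.
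Theorem~\ref{t:inv} is proved in \S\S\ref{s:diff}--\ref{s:inv}, which are
independent of the three preceding sections.

\section{Dilatation of compositions}\label{s:qr}

Let $\ell^-(x,f)$ and $\ell^+(x,f)$ be the lower and upper limits of
$d(f(x),f(y))/d(x,y)$ as $y\to x$. Put
\[
\kappa(x,f)=\ell^+(x,f)/\ell^-(x,f)
\]
if both limits are positive and finite, and $\kappa(x,f)=\infty$ otherwise.
Bounds on $\ell^\pm$ express the radial bilipschitz condition of \cite{FLP}. A
local diffeomorphism is \emph{conformal} if it preserves $HM$ and multiplies
the lengths of horizontal vectors at $y$ by a factor $\mu(y)>0$.

\begin{lemma}\label{l:kappa}
We have
\[
H(x,f)\le\kappa(x,f),\qquad
\kappa(x,f_2\circ f_1)\le\kappa(f_1(x),f_2)\,\kappa(x,f_1).
\]
If $f$ is conformal near $x$, then $\kappa(x,f)=1$.
\end{lemma}

\begin{proof}
Assume the right-hand sides are finite. The numerator in the definition of $H$
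is at most $(\ell^++o(1))r$ and the denominator is at least $(\ell^--o(1))r$.
The second inequality holds because difference quotients multiply under
composition. Finally, almost shortest curves from $x$ to nearby points stay
near $x$, so a conformal $f$ has $\ell^+(x,f)\le\mu(x)$. The same bound for its
local inverse gives $\ell^-(x,f)\ge\mu(x)$.
\end{proof}

\section{A QR mapping on the sphere}\label{s:twist}

\subsection{Spheres and lens spaces}
Let $n\ge1$ and let $\Sp$ be the unit sphere of $\C^{n+1}$. Write
\[
\langle z,w\rangle=\sum_j z_j\bar w_j,\qquad
z\wedge w=\sum_j z_j\wedge w_j,
\]
where $\zeta\wedge\eta=\Im(\bar\zeta\eta)$ is the area form of $\C$. The
horizontal space at $z$ is $\{v:\langle v,z\rangle=0\}$, with the Euclidean
inner product. Vertical bars denote Euclidean norms, and $A\asymp B$ means that
the ratio of $A$ and $B$ lies between two positive constants. The ball--box
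theorem \cite{NSW,Be} takes the form
\begin{equation}\label{e:ballbox}
d(z,w)^2\asymp|z-w|^2+|z\wedge w|,\qquad z,w\in\Sp.
\end{equation}
Indeed, by unitary invariance and compactness it suffices to take
$z=(1,0,\dots,0)$ and $w$ near $z$. There \eqref{e:ballbox} is the usual
estimate $d(z,w)^2\asymp\sum_{j\ge2}|w_j|^2+|\Im w_1|$.

Let $p\ge1$, and let $q_1,\dots,q_{n+1}$ be integers prime to $p$. The cyclic
group $\Gamma$ generated by the diagonal matrix with entries $e^{2\pi iq_j/p}$
acts freely on $\Sp$. The lens space $L=L_{p,\q}=\Sp/\Gamma$ has the structure
for which the projection $P:\Sp\to L$ is a sense-preserving local isometry. The
case $p=1$ is the sphere.

Fix a multiple $a\ge2$ of $p$. Let $\Omega$ be the finite group of diagonal
matrices whose diagonal entries are $a$-th roots of unity. Then
$\Gamma\subset\Omega$.

\subsection{An area-preserving twist of the plane}
Put $\varepsilon=\pi/(2a)$ and choose a smooth function $h:\R\to\R$ with
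\[
h'>0,\qquad h(\theta+2\pi/a)=h(\theta)+2\pi,\qquad
h(\theta)=\theta\ \text{ for }|\theta|\le\varepsilon.
\]
For instance, let $h'$ be $1$ plus a suitable nonnegative $2\pi/a$-periodic
bump function. Define $\phi:\C\to\C$ by \eqref{e:formula}, with $\phi(0)=0$.

The map $\phi$ is continuous and onto, and $\phi(s\zeta)=s\phi(\zeta)$ for
$s>0$. Two points have the same image exactly when they differ by
multiplication by an $a$-th root of unity. Away from $0$, $\phi$ is smooth and
has Jacobian $1$, since $R=r/\sqrt{h'(\theta)}$ and $\Theta=h(\theta)$ satisfy
$R\,dR\,d\Theta=r\,dr\,d\theta$.

\begin{lemma}\label{l:plane}
There is a constant $C$ such that, for each $\zeta\in\C$ and all $\eta$ in a
neighborhood of $\zeta$,
\begin{gather*}
C^{-1}|\eta-\zeta|\le|\phi(\eta)-\phi(\zeta)|\le C|\eta-\zeta|,\\
|\phi(\zeta)\wedge\phi(\eta)-\zeta\wedge\eta|\le C|\eta-\zeta|^2.
\end{gather*}
\end{lemma}

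\begin{proof}
If $\zeta=0$, the first line holds by homogeneity and the left side of the
second is zero. Otherwise homogeneity lets us assume $|\zeta|=1$. Let $A$ be
the real derivative of $\phi$ at $\zeta$. Euler's identity and Taylor's formula
give
\[
\phi(\zeta)=A\zeta,\qquad \phi(\eta)=A\eta+O(|\eta-\zeta|^2).
\]
The norms of $A$ and $A^{-1}$ and the constant in the error term are bounded
uniformly on the unit circle. This proves the first line. It also proves the
second, because $\det A=1$ means that $A\zeta\wedge A\eta=\zeta\wedge\eta$.
\end{proof}

\subsection{The induced mapping of the sphere}
Let $\Phi(z)=(\phi(z_1),\dots,\phi(z_{n+1}))$, so that $F=\Phi/|\Phi|$ on
$\Sp$. Set
\[
\Sigma=\{z\in\Sp:z_1\cdots z_{n+1}=0\},\qquad
W=\{z\in\Sp\setminus\Sigma:|\arg z_j|<\varepsilon\text{ for all }j\}.
\]
The set $\Sigma$ is closed and null, and it is nonempty since $n\ge1$. The open
sets $\omega W$, $\omega\in\Omega$, are pairwise disjoint.

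\begin{prop}\label{p:F}
The mapping $F:\Sp\to\Sp$ has the following properties.
\begin{enumerate}
\item Its fibers are the orbits of $\Omega$, and $F=\omega^{-1}$ on $\omega W$.
\item It is a branched cover with $B_F=F(B_F)=\Sigma$, and a local
diffeomorphism off $\Sigma$.
\item $K_0:=\sup_{z\in\Sp}\kappa(z,F)$ is finite.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By homogeneity, $F(z)=F(w)$ if and only if $\Phi(z)=\Phi(sw)$ for some
$s>0$. This says that $z\in s\Omega w$, which forces $s=1$. On $W$ we have
$\Phi(z)=z$.

(2) As $F$ is continuous and onto, (1) identifies it with the quotient map
$\Sp\to\Sp/\Omega$. So it is open and discrete. Clearly $F(\Sigma)=\Sigma$.
Near a point with $z_j=0$ it is not injective, as one sees by rotating the
$j$-th coordinate by $2\pi/a$. Off $\Sigma$, the identities
$\Phi(rz)=r|\Phi(z)|F(z)$ and $\det D\Phi=1$ show that $F$ has Jacobian
$|\Phi|^{-2n-2}>0$. Local degrees can be computed at values outside the nowhere
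dense set $\Sigma$, so $F$ is sense-preserving.

(3) Fix $z\in\Sp$. All constants below are independent of $z$; note that
$|\Phi|\asymp1$ on $\Sp$. Lemma~\ref{l:plane}, applied in each coordinate,
shows that for $w\in\C^{n+1}$ near $z$,
\begin{equation}\label{e:Phi}
|\Phi(w)-\Phi(z)|\asymp|w-z|,\qquad
\Phi(z)\wedge\Phi(w)=z\wedge w+O(|w-z|^2).
\end{equation}
Let $w\in\Sp$ be near $z$ and put $s=|\Phi(z)|/|\Phi(w)|$. Then
$|sw-w|=|s-1|=O(|w-z|)$ by \eqref{e:Phi}. Also
$|sw-w|=\bigl||sw|-|z|\bigr|\le|sw-z|$. These two bounds and the triangle
inequality give $|sw-z|\asymp|w-z|$, whence
\[
|F(w)-F(z)|=\frac{|\Phi(sw)-\Phi(z)|}{|\Phi(z)|}\asymp|sw-z|\asymp|w-z|.
\]
Using \eqref{e:ballbox} twice and the second part of \eqref{e:Phi}, we obtain
\[
d(F(z),F(w))^2\asymp|z-w|^2+|\Phi(z)\wedge\Phi(w)|
\asymp|z-w|^2+|z\wedge w|\asymp d(z,w)^2 .\qedhere
\]
\end{proof}

\section{UQR mappings on spheres and lens spaces}\label{s:uqr}

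\subsection{An inversion}

\begin{lemma}\label{l:inv}
Let $z_0\in\Sp$, $0<c<1$ and $D=\{z\in\Sp:\Re\langle z,z_0\rangle>c\}$. There
is a sense-preserving conformal involution $\iota$ of $\Sp$ that maps
$\Sp\setminus D$ into $D$ and is $\frac12$-Lipschitz on $\Sp\setminus D$ for
the Euclidean distance.
\end{lemma}

\begin{proof}
Write $u=\langle z,z_0\rangle$. For $0<t<1$, the map
\[
\iota_t(z)=\frac{(t-u)z_0-\sqrt{1-t^2}\,(z-uz_0)}{1-tu}
\]
is an involutive automorphism of the unit ball, holomorphic near the closed
ball \cite[Theorem 2.2.2]{Ru}. It therefore preserves $\Sp$, its orientation,
and its complex tangent spaces. The latter are the kernels of the form
$\alpha_z(v)=z\wedge v$, so $\iota_t^*\alpha=\nu\alpha$ for a function $\nu$,
and $\iota_t^*d\alpha=\nu\,d\alpha$ on $H\Sp$. Since $d\alpha(v,iv)=2|v|^2$ and
the derivative of $\iota_t$ is complex linear, $\iota_t$ is conformal.

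On the convex set $\{|z|\le1,\ \Re u\le c\}$, which contains $\Sp\setminus D$,
we have $|1-tu|\ge1-c$. Hence
\[
z_0-\iota_t(z)=\frac{(1-t)(1+u)z_0+\sqrt{1-t^2}\,(z-uz_0)}{1-tu}
\]
tends to $0$ uniformly there as $t\to1$, together with its first derivatives.
Take $\iota=\iota_t$ with $t$ close to $1$.
\end{proof}

\subsection{Proof of Theorem \ref{t:exist}}
Let $z_0=(1,\dots,1)/\sqrt{n+1}$ and $\lambda=e^{i\varepsilon/2}$. Then $z_0$
and $\lambda z_0$ are distinct points of $W$. Choose the cap $D$ about $z_0$ so
small that $D$ and $D'=\lambda D$ have disjoint closures contained in $W$. With
$\iota$ from Lemma~\ref{l:inv}, put $T(z)=\lambda\,\iota(z)$. This map is
conformal, and
\begin{equation}\label{e:T}
T:\Sp\setminus D\to D',\qquad T^{-1}:\Sp\setminus D'\to D
\end{equation}
are $\frac12$-Lipschitz for the Euclidean distance. Define
\[
G=T\circ F:\Sp\to\Sp,\qquad g:L\to L,\quad g\circ P=P\circ G.
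\]
The map $g$ is well defined because $F$ is constant on the orbits of
$\Gamma\subset\Omega$.

Let $U=F^{-1}(D)=\bigcup_{\omega\in\Omega}\omega D$. The closures of the caps
$\omega D$ are disjoint from each other and from $\overline{D'}$. By
Proposition~\ref{p:F}(1) and \eqref{e:T},
\begin{equation}\label{e:trap}
G=T\circ\omega^{-1}\ \text{ on }\omega W,\qquad
G(\Sp\setminus U)\subset D'\subset\Sp\setminus U .
\end{equation}

\smallskip\noindent\emph{Uniform quasiregularity.}
By \eqref{e:trap}, $G$ is conformal on the open set $U\cup D'$, and once an
orbit has a point outside $U$, all its later points lie in $D'$. So at most one
term of any orbit lies outside $U\cup D'$. Lemma~\ref{l:kappa} now gives, for
every $z$ and $m$,
\[
H(z,G^m)\le\prod_{j=0}^{m-1}\kappa(G^j(z),G)\le K_0 .
\]
Each $G^m$ is a composition of branched covers, hence a branched cover. Since
$G$ is a local diffeomorphism off $\Sigma$, and $\Sigma$ and
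$G(\Sigma)=T(\Sigma)$ are null, images and preimages of null sets under $G$ are
null. Thus $B_{G^m}\subset\bigcup_{j<m}G^{-j}(\Sigma)$ and its image under
$G^m$ are null.

All of this passes to $g^m$, because $P$ is a sense-preserving local isometry
and $g^m\circ P=P\circ G^m$. Moreover, $g$ fails to be locally injective at the
points of $B_g=P(\Sigma)\neq\emptyset$. So $g$ is UQR, and $H(x,g^m)\le K_0$
everywhere.

\smallskip\noindent\emph{The Julia set.}
Let $X$ be the set of points whose $G$-orbit stays in $U$. For
$\omega\in\Omega$, the map $\psi_\omega=\omega\circ T^{-1}$ sends $\overline U$
into $\omega D$, is $\frac12$-Lipschitz there, and inverts $G|_{\omega D}$.
Consequently
\[
\psi_{\omega_1}\circ\dots\circ\psi_{\omega_m}(\overline U)
=\{z:\ G^{j-1}(z)\in\omega_jD\text{ for }1\le j\le m,\ \
G^m(z)\in\overline U\}.
\]
These sets are nonempty and compact, and have Euclidean diameter at most
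$2^{1-m}$. They decrease as the word $\omega_1\dots\omega_m$ is extended, and
are disjoint for different words of equal length. Recording the caps visited by
an orbit is therefore a homeomorphism $X\to\Omega^{\N}$. The set $X$ is
$\Gamma$-invariant, and $\Gamma$ acts by multiplication on the first symbol
alone. So $P(X)$ is homeomorphic to $(\Omega/\Gamma)\times\Omega^{\N}$, a
Cantor set.

It remains to see that $J(g)=P(X)$. On $\overline{D'}$ the map $G=T$ is a
contraction into $D'$, with a fixed point $b\in D'$. If $z\notin X$, some
iterate of $G$ maps a neighborhood of $z$ into $D'$. Hence $g^m\to P(b)$
locally uniformly off $P(X)$, and $J(g)\subset P(X)$.

Conversely, let $x\in P(X)$, and suppose that a subsequence $g^{m_j}$, with
$m_j\to\infty$, converges uniformly near $x$. The limit is continuous and
equals $P(b)$ off the nowhere dense set $P(X)$, so $g^{m_j}(x)\to P(b)$. This
is impossible, since the orbit of $x$ stays in the compact set $P(X)$, which
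does not contain $P(b)$. \qed

\section{Differentials on sub-Riemannian manifolds}\label{s:diff}

Let $M$ be equiregular, with $HM$ of rank $k$. Take privileged coordinates at
$x\in M$, with dilations $\delta_s$. As $s\to\infty$, the distances
$s\,d(\delta_{1/s}\cdot,\delta_{1/s}\cdot)$ converge locally uniformly to the
distance of a Carnot group whose first layer is $H_xM$ \cite{Mi,Be}. A mapping
$f$ is \emph{differentiable} at $x$ if $\delta_s\circ f\circ\delta_{1/s}$
converges locally uniformly to a graded homomorphism between the groups at $x$
and $f(x)$. Its restriction to the first layer is the linear map
$f_*=f_*(x):H_xM\to H_{f(x)}M$.

The chain rule follows at once from this definition. Also, a smooth horizontal
curve $\gamma$ with $\gamma(0)=x$ and $\dot\gamma(0)=v$ satisfies
$\delta_{1/t}\gamma(t)\to\exp v$ as $t\to0^+$, and $\exp v$ has distance $|v|$
from the origin. Thus, at a point of differentiability,
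\begin{equation}\label{e:speed}
|f_*v|=\lim_{t\to0^+}\frac{d(f(x),f(\gamma(t)))}{t}.
\end{equation}

\begin{thm}[Margulis--Mostow \cite{MM}]\label{t:MM}
Let $f$ be a homeomorphism between domains in equiregular sub-Riemannian
manifolds, with $H(\cdot,f)$ bounded. Then $f$ is differentiable almost
everywhere with invertible differential, and both $f$ and $f^{-1}$ preserve
null sets.
\end{thm}

It makes no difference here whether the infimum in $H$ is taken over $d(x,y)=r$
or over $d(x,y)\ge r$: the preimage of a short geodesic from $f(x)$ to $f(y)$
crosses the sphere of radius $r$ about $x$ whenever $d(x,y)\ge r$.

\begin{lemma}\label{l:diff}
Let $f:M\to M$ be non-constant and $K$-quasiregular. Preimages of null sets
under $f$ are null. At almost every point, $f_*$ exists, is invertible, and
satisfies $|f_*u|\le K|f_*v|$ for all horizontal unit vectors $u,v$. The
quadratic form $v\mapsto|f_*v|^2$ depends measurably on the point.
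\end{lemma}

\begin{proof}
The complement of the null set $B_f$ is a countable union of domains to which
Theorem~\ref{t:MM} applies. This gives the assertions on null sets, existence
and invertibility.

Let $\gamma_u,\gamma_v$ be smooth horizontal curves leaving $x$ with unit
velocities $u,v$. By \eqref{e:speed} for the identity map, they first meet the
sphere of radius $r$ about $x$ at times $r+o(r)$. Comparing the images of these
two points and using \eqref{e:speed} for $f$ gives $|f_*u|\le H(x,f)|f_*v|$.

Finally, let $V$ be a smooth compactly supported horizontal vector field. By
\eqref{e:speed} applied to its integral curves, $|f_*V|$ is almost everywhere a
limit of a sequence of continuous functions. Measurability of the form follows
by polarization.
\end{proof}

\section{Invariant conformal structure}\label{s:inv}

\begin{proof}[Proof of Theorem \ref{t:inv}]
Let all iterates of $f$ be $K$-quasiregular, and let $E$ be a null set outside
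which the pointwise conclusions of Lemma~\ref{l:diff} hold for all of them. For
$x\notin E$, normalize the derivatives by
\[
A_m(x)=|\det (f^m)_*(x)|^{-1/k}\,(f^m)_*(x),
\]
with determinants computed in orthonormal bases. Each $A_m(x)$ preserves
volume, so its singular values lie in $[K^{-1},K]$. Hence the set
\[
\mathcal B_x=\Bigl\{v\in H_xM:\ \limsup_{m\to\infty}|A_m(x)v|\le1\Bigr\}
\]
lies between the balls of radii $K^{-1}$ and $K$ about $0$. Define a quadratic
form on the dual space of $H_xM$ by
\[
Q_x(\xi)=\int_{\mathcal B_x}\xi(v)^2\,dv .
\]
It is comparable to $|\xi|^2$, with constants depending only on $K$ and $k$.
It is measurable in $x$ by Lemma~\ref{l:diff} and Fubini's theorem. The inner
product $\langle\cdot,\cdot\rangle'_x$ on $H_xM$ dual to $Q_x$ therefore
defines a bounded measurable conformal structure.

Let $x$ lie outside the null set $E\cup f^{-1}(E)$, and write $A=A_1(x)$. The
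chain rule gives $A_{m+1}(x)=A_m(f(x))A$. An upper limit is unchanged by a
shift of the index, so $A\mathcal B_x=\mathcal B_{f(x)}$. As $A$ preserves
volume, a change of variables yields $Q_{f(x)}(\xi)=Q_x(\xi\circ A)$. Thus $A$
is an isometry for the dual inner products, that is,
\[
\langle f_*u,f_*v\rangle'_{f(x)}=|\det f_*(x)|^{2/k}\,\langle u,v\rangle'_x
\qquad\text{for all }u,v\in H_xM. \qedhere
\]
\end{proof}

\end{document}
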